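# Steady transverse dune fields with variable brink position and an exact law for their spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transverse dunes of nearly equal height in the Lençóis Maranhenses have very different crest–brink distances, and the rounder ones stand closer to their neighbours. We study both observations analytically in a two-dimensional dune model with nonlocal wind, linear flux relaxation and a separation bubble. We prove that, for a given wind, a given rule for the bubble length and any sufficiently large height, the model has a continuum of steadily migrating fields with slip faces, on a sand bed as well as on a firm floor. It contains both sharp-crested and rounded dunes. For bubbles of arbitrary shape, we derive an exact relation between profile and spacing, and a lower bound on the relative spacing that decreases as the brink moves downwind.

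## 1. Introduction

The shape of a dune results from a feedback between the wind, which responds to the whole topography, and the sand flux, which follows the wind with a lag. Kroy et al. (2002) combined these effects in a minimal model, where a phenomenological bubble represents the separated flow. Its steady dunes are known from numerical work, which gives one shape for each mass and wind (Kroy et al., 2005; Fischer et al., 2008). Simulated fields on a sand bed keep coarsening (Schwämmle and Herrmann, 2004). In a cellular automaton they become steady when the flow depth is finite (Gao et al., 2015).

Parteli et al. (2006) surveyed closely spaced transverse dunes and found a variable brink position at nearly constant height. They inserted an empirical relation between brink position and spacing into the model. Their simulations showed variable brinks in an evolving field, but sharp crests appeared only during collisions, and they left open whether a longer bubble could sustain them. Later flow computations gave separation lengths behind prescribed shapes (Schatz and Herrmann, 2006; Araújo et al., 2013), without determining which shapes can migrate steadily.

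The closest analytical work is that of Andreotti et al. (2002), who solved for isolated dunes after replacing the nonlocal wind by a local curvature term. Complex-variable methods have been applied to separated flow over dunes by Fowler (2011) and in a potential-flow study that selects the brink by the Brillouin–Villat condition (HAL, hal-02135717). Ellis and Fowler (2010) computed dunes with self-consistent bubbles. The travelling waves proved to exist by Alvarez-Samaniego and Azerad (2009) are bore-like and have no slip face.

Here we retain the nonlocal wind and give what is, to our knowledge, the first existence proof for its steady dunes with a slip face. We show that the height does not determine the shape, that sharp crests can be steady, and that a relation between brink position and spacing follows from the model itself.

## 2. The measured field

Let $L$ be the distance from the windward foot of a dune to its brink, $d$ the crest–brink distance, and $G$ the distance from the brink to the next foot. The crest-to-crest distances $D_{\rm cc}$ in Table 1 of Parteli et al. (2006) give $G_i=D_{\rm cc}(i,i+1)-d_i-(L_{i+1}-d_{i+1})$:

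| Dune | 4 | 6 | 3 | 5 | 2 |
|---|---|---|---|---|---|
| $d/L$ | 0 | 0 | 0.07 | 0.25 | 0.26 |
| $G$ (m) | 24 | 32 | 22 | 7 | 11 |
| $G/L$ | 0.37 | 0.36 | 0.23 | 0.07 | 0.09 |

All crest heights lie between 6.9 and 9.7 m, and $G/L$ falls as the dunes become rounder.

Section 3 sets up the model and inverts the wind operator. Section 4 treats the spacing, Section 5 constructs fields of equal height, and Section 6 gives the conclusions and their limits.

## 3. A two-dimensional model for steady fields

Let $h$ be the sand surface and $s$ the envelope of dunes and bubbles, with period $\lambda$. As in Kroy et al. (2002), the shear stress is

$$\tau=\tau_0[1+A(\Lambda s+Bs')],\qquad \Lambda s(x)={\rm p.v.}\!\int_0^\lambda[s(x)-s(y)]\,k(x-y)\,dy, \tag{1}$$

with constants $A,B>0$ and $k(x)=\pi/[\lambda^2\sin^2(\pi x/\lambda)]$. Here $\Lambda s$ is the Hilbert transform of $s'$. Thus $\Lambda^2=-\partial_x^2$, and $s'+i\Lambda s$ extends analytically to the upper half-plane and vanishes at $i\infty$.

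Wherever sand moves, the volume flux $q$ obeys

$$\partial_th+\partial_xq=0,\qquad l_s\,\partial_xq=q_0\frac{\tau-\tau_t}{\tau_0-\tau_t}-q, \tag{2}$$

with threshold $\tau_t<\tau_0$ and saturation length $l_s\ge0$. This is the relaxation law of Andreotti et al. (2002), with a saturated flux linear in the stress (Martin and Kok, 2017). It replaces the nonlinear saltation equations used by Parteli et al. No sand moves inside a bubble. A vanishing flux remains zero on a firm floor, and on a sand bed it remains zero if $\tau\le\tau_t$. Since Eq. (1) presupposes gentle slopes, we treat the slip face as a step lying under the bubble.

A *steady field* moves rigidly with speed $c>0$. Each period consists of:

- a windward side $0<x\le L$, where $s=h>0$, with $h(0)=0$;
- a bubble of length $\ell$, where $s\ge0$;
- an exposed flat of length $g\ge0$, where $s=0$.

Thus $G=\ell+g$. The slope $u=s'$ is Hölder continuous everywhere and Lipschitz on $[L,\lambda]$. Mass conservation gives $q=ch$ on the windward side, which also makes the slip face advance at speed $c$.

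We measure lengths in units of $L$, rescale $s$ by a constant factor, and write $r=\ell/L$, $I=(0,1)$ and $J=(1,1+r)$. Equations (1) and (2) become

$$\Lambda s+bu-\kappa s+E=0\quad\text{on }I, \tag{3}$$

$$\kappa=\frac{cE_0L}{q_0},\qquad b=B-\frac{\kappa l_s}{L},\qquad E_0=\frac{1-\tau_t/\tau_0}{A}. \tag{4}$$

At the foot, Eq. (3) gives $E=\int_0^\lambda sk\,dx>0$. The physical slope is $E_0u/E$, so a dune of height $H=\max h$ has

$$L=\frac{HE}{E_0\max_I s}. \tag{5}$$

We consider $b>0$, that is, dunes slower than the neutral wave of the flat bed.

We treat Eq. (3) as a mixed boundary value problem (Muskhelishvili, 1953). Put

$$a=\frac12+\frac{\arctan b}{\pi},\qquad S=\sin\pi a,\qquad \alpha=\frac\pi\lambda,\qquad \zeta(z)=\frac{\sin\alpha(z-1)}{\sin\alpha z}=\cos\alpha-\sin\alpha\cot\alpha z .$$

Then $b=-\cot\pi a$. The map $\zeta$ takes the upper half-plane into itself and $I$ onto the negative axis. It sends the brink to $0$, the foot to $\infty$, and $i\infty$ to $e^{i\alpha}$.

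**Lemma 1.** *Let $s$ on $[0,1]$ and $u$ on $[1,\lambda]$ be Lipschitz, with $s(0)=u(\lambda)=0$. Define*

$$Z=\frac{\zeta^{1-a}}{\pi i}\int_{-\infty}^{\infty}\frac{m(\zeta')\,d\zeta'}{\zeta'-\zeta},\qquad m=|\zeta|^{a-1}\begin{cases}\kappa Ss,&\zeta<0,\\ u,&\zeta>0.\end{cases} \tag{6}$$

*Then $Z$ is the only bounded periodic analytic function, continuous up to the real axis, with*

$${\rm Im}\,Z+b\,{\rm Re}\,Z=\kappa s\ \text{ on }I,\qquad {\rm Re}\,Z=u\ \text{ on }[1,\lambda]. \tag{7}$$

*Its $C^{1-a}$ norm on the axis is bounded by a constant times the Lipschitz norms of $\kappa s$ and $u$, locally uniformly in $a$ and $\lambda$. Near the foot,*

$$Z=\frac i\pi\,\zeta^{-a}\left[K+O(|x|^{1-a})\right],\qquad K=\int m\,d\zeta . \tag{8}$$

*Proof.* Conditions (7) say that ${\rm Re}(\zeta^{a-1}Z)=m$, which follows from the Plemelj formula. For two solutions, $\zeta^{a-1}(Z_1-Z_2)$ extends by reflection and is $O(|\zeta|^{a-1})$ at $0$ and $\infty$, so it vanishes.

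Near the brink, subtract the constant that satisfies both conditions (7) at $x=1$. The remaining density is Hölder continuous, so the remainder is $\zeta^{1-a}$ times a $C^a$ function by the Plemelj–Privalov theorem. Near the foot, $\zeta^aZ$ is a Cauchy integral in $\tilde\zeta=-1/\zeta$. Its density is $|\tilde\zeta|^{-a}$ times a Lipschitz function vanishing at $0$, and is therefore $C^{1-a}$. The same theorem gives Eq. (8) and the regularity at all other points. ∎

Consequently, Eq. (3) is equivalent to

$$u={\rm Re}\,Z\ \text{ on }I,\qquad D:=\int_0^\lambda{\rm Re}\,Z\,dx=0, \tag{9}$$

with $E={\rm Im}\,Z(i\infty)$ and $Z=u+i(\Lambda s+E)$. The condition $D=0$ matches the heights of dune and bubble at the brink.

The slopes, however, match automatically, since $Z$ is continuous whatever the initial slope of the bubble. Slope continuity is normally used to fix one coefficient of the bubble, but here it leaves that coefficient free. This is the origin of the continuum found in Section 5.

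By Eq. (8), $u=(S/\pi)K|\zeta|^{-a}+O(x)$ just downwind of the foot, so every steady field has $K\ge0$. On the flat, $\tau-\tau_t$ has the sign of ${\rm Im}\,Z$, which is positive next to the foot if $K>0$. A sand bed therefore requires

$$\min(K,g)=0. \tag{10}$$

## 4. Spacing of steady dunes

Define the weights

$$w(x)=|\zeta|^a(\cot\alpha x+\cot a\alpha),\qquad v(x)=\frac{|\zeta|^{a-1}}{\sin^2\alpha x}.$$

They depend only on $\lambda$ and $b$. The weight $w$ changes sign once, from positive to negative, at $x=\lambda-a$.

**Theorem 1.** *The following hold for any shape of the bubble.*

*(i) Every steady field satisfies*

$$\int_0^1hw\,dx>0. \tag{11}$$

*(ii) On a sand bed with $g>0$,*

$$\frac{\int_Ihw\,dx}{\int_Ihv\,dx}=-\frac{\int_Js'w\,dx}{\int_Js'v\,dx}. \tag{12}$$

*The exposed flat is shorter than $L+\ell$, and shorter than $aL$ if the bubble nowhere rises.*

*(iii) Fix $b$, and cut dunes at different brink positions $L$ from one profile $h_0$ for which $xh_0'/h_0$ is strictly decreasing, such as a parabola or a squared sine. Let $G_{\min}$ be the infimum of the distances allowed by Eq. (11). Then $G_{\min}/L$ decreases with $L$, strictly as long as it is positive.*

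*Proof.* We have $d\zeta/dx=(\alpha/\sin\alpha)|\zeta-e^{i\alpha}|^2$ and $D=\lambda\,{\rm Re}\,Z(i\infty)$. Evaluating Eq. (6) at $\zeta=e^{i\alpha}$ gives

$$D=\frac{\sin a\alpha}{\sin\alpha}\int_0^\lambda m\,(1+\gamma\zeta)\,dx,\qquad\gamma=\frac{\sin(1-a)\alpha}{\sin a\alpha}, \tag{13}$$

while $K=(\alpha/\sin\alpha)\int_0^\lambda m\,(\zeta^2-2\zeta\cos\alpha+1)\,dx$. Set $\zeta_1=2\cos\alpha+\gamma=\cos\alpha+\sin\alpha\cot a\alpha$, so that $w=|\zeta|^a(\zeta_1-\zeta)/\sin\alpha$. Subtracting, and then integrating by parts on $J$, we obtain

$$\frac K\alpha-\frac D{\sin a\alpha}=\kappa S\int_Isw\,dx-\int_Juw\,dx=\kappa S\int_Isw\,dx+\int_Jsw'\,dx. \tag{14}$$

On $J$, $w'$ has the sign of $a\zeta_1-(1+a)\zeta$.

(i) If $\lambda>1+a$, then $w>0$ on $I$. If $\lambda\le1+a$, then $\zeta_1=\sin[(1+a)\alpha]/\sin a\alpha\le0$, so $w'<0$ on $J$. Since $K\ge0$ and $D=0$, Eq. (14) gives Eq. (11).

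(ii) Here $K=0$, which reads $\kappa S\int_Ihv=-\int_Juv$. Equation (14) gives $\kappa S\int_Ihw=\int_Juw$, and division yields Eq. (12). If $g\ge a$ and $u\le0$ on $J$, then $w>0$ on $I\cup J$, and Eq. (14) would make $K$ positive.

If $\lambda\ge2(1+r)$, then $w>0$ on $I$ and $\zeta\le\cos\alpha$ on $J$. Hence, on $J$,

$$a\zeta_1-(1+a)\zeta\ge\frac{\sin\alpha}{\alpha}\,(a\alpha\cot a\alpha-\alpha\cot\alpha)>0 .$$

Whenever $\kappa s\ge0$ on $I$, it follows that

$$\lambda\ge2(1+r)\ \text{ and }\ D\ge0\quad\Longrightarrow\quad K>0. \tag{15}$$

This proves $g<1+r$.

(iii) For $L_1<L_2$, the ratio $h_0(L_2x)/h_0(L_1x)$ is strictly decreasing in $x$. Since $w$ changes sign at most once on $I$, from positive to negative, $\int_Ih_0(L_1x)w\,dx\ge0$ implies $\int_Ih_0(L_2x)w\,dx>0$. Both integrals are continuous in $\lambda$, which gives the claim. ∎

The wind strength and the dune speed enter Eqs. (11) and (12) only through $b$. Part (iii) gives the direction of the trend in Section 2 for dunes that share one profile, as the surveyed dunes do near their crests.

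For a rough comparison, take $b=0.2$ and $h\propto\sin^2[\pi x/2(L-d)]$. A ten-point midpoint evaluation of Eq. (11) by hand gives $G_{\min}/L\approx0.20$ for $d=0$ and $0.16$ for $d/L=1/4$. Dunes 3, 4 and 6 respect the bound. Dunes 2 and 5 do not, so with this profile they could not belong to a steady periodic field of the model. Their slip faces, about 10 and 7 m long, already reach the next dune, which suggests that they are overrunning it.

## 5. Steady fields of equal height

We now take the usual cubic bubble, which meets the floor tangentially. With $\xi=(x-1)/r$, every nonnegative cubic of this kind is a multiple of

$$s=(1-\xi)^2[(1-\omega)(1-\xi)+\omega\xi],\qquad0\le\omega\le1. \tag{16}$$

This fixes the normalization of $s$. The slope satisfies $ru=(1-\xi)[(4\omega-3)(1-\xi)-2\omega\xi]$, and the reduced brink slope is

$$\theta=\frac{\ell\,h'(L)}{h(L)}=\frac{4\omega-3}{1-\omega}\ge-3 .$$

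For $\theta<0$, the crest lies upwind of the brink.

The bubble length is set by a rule $r=R$. We allow $R$ to be any continuous function of the dimensional profile, with values in an arbitrary interval $[r_-,r_+]\subset(0,\infty)$. For example, any continuous formula in the brink height and slope qualifies once it is clipped to this interval.

**Theorem 2.** *Fix the wind, $l_s$ and the rule $R$. Let the ground be a sand bed, or a firm floor with prescribed period $N(L+\ell)$, $N\ge2$. There is an $H_*$, equal to zero if $l_s=0$, such that every $H>H_*$ admits a connected family of steady fields of height $H$ with the following properties.*

*(i) It contains sharp-crested dunes, with $h'>0$ on $(0,L]$, and rounded dunes, with a smooth summit upwind of the brink.*

*(ii) On the firm floor, $\theta$ takes every value in $(-3,0]$.*

*(iii) On the sand bed, either the same holds, or the family accumulates at a profile whose windward side returns to the level of its foot.*

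We first control the sign of the slope at the foot, then bound the solutions, and finally continue them from the explicit case $\kappa=0$.

Let $b\in[B/2,B]$, $r\in[r_-,r_+]$, $\kappa\ge0$ and $0\le g\le g_+:=N(1+r_+)$, taking $N=2$ for the sand bed. Fix $0<\nu<1-a(B)$. We seek $u\in C^\nu[0,1]$ with $u(0)=0$, and put $s=\int_0^xu$ on $I$. A *solution* is such a $u$, together with these parameters and $\omega$, satisfying Eq. (9). The letters $C$ and $c_0$ denote positive constants.

### 5.1. The flat and the foot

If $s\ge0$, the density $m$ changes sign only once, from positive to negative, at a point $\zeta_c\ge0$. This point is the brink if $\omega\le3/4$. Otherwise it is the top of the bubble, which lies at $\xi\le1/3$.

On the flat, ${\rm Im}\,Z=\pi^{-1}\zeta^{1-a}\int m(\zeta')(\zeta-\zeta')^{-1}d\zeta'$, and the kernel increases with $\zeta'$ on the support of $m$. Thus $K=0$ implies $\tau<\tau_t$ on the whole flat. Condition (10) is therefore also sufficient for a sand bed to remain at rest between the dunes.

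On $I$, write $Y=-\zeta$ and $n(\zeta')=(\zeta_c-\zeta')m(\zeta')$. The real part of Eq. (6) is

$${\rm Re}\,Z=-\kappa Ss\cos\pi a+\frac S\pi\,\frac{Y^{1-a}}{\zeta_c+Y}\left[K+{\rm p.v.}\!\int\frac{n(\zeta')\,d\zeta'}{\zeta'+Y}\right]. \tag{17}$$

**Lemma 2.** *Every solution with $s\ge0$ has a neighbourhood in which all solutions with $K\ge0$ satisfy $u>0$ on a common interval $(0,x_*]$.*

*Proof.* Equation (8) gives $|u|\le C(Kx^a+x)$ and $|s|\le C(Kx^{1+a}+x^2)$. For $\zeta<-1$ it follows that

$$|n|+|\zeta\,dn/d\zeta|\le C\left(K|\zeta|^{-1}+|\zeta|^{a-2}\right).$$

Split the integral in Eq. (17) at $-\rho$ and $0$, with $Y\ge2\rho$ large.

- The part $\zeta'>0$ is at least $c_0/Y$, since $n\ge0$ there and $n$ is bounded away from zero for $1/2\le\xi\le3/4$.
- The part $\zeta'<-\rho$ is $O[(K\ln Y+\rho^{a-1})/Y]$. The bound on $dn/d\zeta$ controls the principal value.
- For fixed $\rho$, the middle part exceeds $-c_0/4Y$ in a small enough neighbourhood, because the negative part of $s$ is uniformly small.

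Choose $\rho$, then the neighbourhood, then $Y$ large. The bracket in Eq. (17) exceeds $K/2+c_0/2Y$. The first term of Eq. (17) is $O(KY^{-1-a}+Y^{-2})$, which is negligible in comparison with the second. ∎

### 5.2. Bounds on speed and slope

**Lemma 3.** *The solutions with $s\ge0$ form a compact set.*

*Proof.* Suppose that $\kappa\to\infty$ along a sequence of them. We show that $E$ both diverges and stays bounded.

*Step 1: $E$ diverges.* Let $\varphi=[\epsilon^2-(x-1+2\epsilon)^2]_+^2$ with $\epsilon$ small. The function $\Lambda\varphi-b\varphi'$ is continuous, and it is negative wherever $\varphi=0$. It is therefore at most $\kappa\varphi$ for large $\kappa$. Testing Eq. (3) with $\varphi$ gives

$$E\int\varphi=\int_0^\lambda s\,(\kappa\varphi-\Lambda\varphi+b\varphi')\ge\int\varphi(x)\int_Js(y)k(y-x)\,dy\,dx .$$

Since $s\ge\xi(1-\xi)^3$ on $J$, we get $E\ge c_0\ln(1/\epsilon)$. As $\epsilon$ is arbitrary, $E\to\infty$.

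*Step 2: a weighted bound on $s$.* The functions $\zeta^a(Z-iE)$ and $\zeta^{a-1}(Z-iE)$ have integrable singularities and vanish at $i\infty$, so their means over a period vanish. Taking real parts,

$$S\int_I|\zeta|^a(\kappa s-E)\,dx=\int_J\zeta^au\,dx,\qquad S\int_I|\zeta|^{a-1}(\kappa s-E)\,dx=-\int_J\zeta^{a-1}u\,dx .$$

The right-hand sides are bounded. Hence

$$\int_{-\infty}^0\frac{m\,d\zeta}{1+|\zeta|}\le C\kappa\int_Is\left(|\zeta|^a+|\zeta|^{a-1}\right)dx\le CE. \tag{18}$$

*Step 3: $E$ is bounded.* The function $f=\Lambda s+bu-\kappa s+E$ vanishes on $I$. Applying $b\partial_x-\kappa-\Lambda$ to it gives, on $I$,

$$(1+b^2)s''-2b\kappa s'+\kappa^2s=\kappa E+\int_{1-\lambda}^0f(y)k(x-y)\,dy .$$

Put $\sigma=\kappa/(1+b^2)$ and $x_1=2\pi/\sigma$, which is eventually below $1/4$. Multiply by the adjoint solution $\chi=e^{-b\sigma x}\sin\sigma x$ and integrate over $(0,x_1)$:

$$-\kappa e^{-2\pi b}s(x_1)=(1-e^{-2\pi b})E+\int_{1-\lambda}^0fj\,dy,\qquad j(y)=\int_0^{x_1}\chi(x)k(x-y)\,dx. \tag{19}$$

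From $|\chi|\le\kappa x$ and $k(x-y)\le C/(x-y)^2$ we get $\int|j|\le C$ and $|j|\le C/(\kappa y^2)$. For $-1/4<y<0$ the kernel decreases with $x$, so the positive lobe of $\chi$ dominates and $j\ge0$.

Outside $I$, Eq. (6) gives $f=f_1+f_2-\kappa s$. Here $f_2$ depends only on the bubble and is bounded by Lemma 1, while

$$0\le f_1=\frac{\zeta^{1-a}}\pi\int_{-\infty}^0\frac{m\,d\zeta'}{\zeta-\zeta'}\le CE\max(\zeta^{1-a},\zeta^{-a})$$

by Eq. (18). Only $y\le-1/4$ can contribute negatively to $\int f_1j$, so this integral is at least $-CE/\kappa$. Also $s\le Cy^2$, so $\int|f_2-\kappa s|\,|j|\le C$. Since $s(x_1)\ge0$, Eq. (19) yields

$$(1-e^{-2\pi b})E\le C+CE/\kappa .$$

This contradicts Step 1, so $\kappa$ is bounded.

*Step 4: the slope is bounded.* Suppose that $\|u\|_{C^\nu}\to\infty$, and divide by this norm. By Lemma 1, a subsequence converges in $C^\nu$ to a nonzero solution of Eq. (3) with $s=0$ outside $I$. Multiply Eq. (3) by $u$ and integrate. The Hilbert transform is antisymmetric, so $\int u\Lambda s=0$, and we are left with $b\int u^2=0$. This is impossible.

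The solutions are thus bounded in $C^\nu$, and by Lemma 1 in $C^{1-a(B)}$. The uniform bound and the uniqueness in Lemma 1 also show that $Z$ depends continuously, in $C^\nu$, on the data and parameters. The set is therefore closed and compact. ∎

### 5.3. Continuation in the speed

*Proof of Theorem 2.* On the compact set of Lemma 3, $E$ and $\max_Is$ are continuous and positive. Equations (4) and (5) therefore define $L$ and

$$b=B-\frac{l_sE_0}{H}\,\frac{\kappa\max_Is}{E}$$

as continuous functions of $(\kappa,u,r,\omega,g)$. Let $M$ be the maximum of $\kappa\max_Is/E$ on that set, and take $H_*=2Ml_sE_0/B$. For $H>H_*$, the value of $b$ lies in $[B/2,B]$. By Tietze's theorem we extend $b$ and $R$ continuously to all values of the unknowns, keeping them in $[B/2,B]$ and $[r_-,r_+]$.

With $\kappa$ as parameter, consider the system

$$u={\rm Re}\,Z|_I,\qquad r=R,\qquad D=0,\qquad F=0, \tag{20}$$

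where $F=\min(K,g)$ on sand and $F=g-(N-1)(1+r)$ on the firm floor. We let $(\omega,g)$ range over the rectangle $[0,1]\times[-1,g_+]$ and set $\lambda=1+r+\max(g,0)$. Every solution of Eq. (20) has $g\ge0$. By Lemma 1, the system is a compact perturbation of the identity.

*Solutions at $\kappa=0$.* Here $m$ is supported on the bubble. If $K\ge0$, then $\omega>3/4$, and Eq. (17) shows that ${\rm Re}\,Z>0$ on $(0,1]$. Every solution has $K\ge0$, by $F=0$ on sand and by Eq. (15) on the firm floor. All of them are thus sharp-crested.

*Degree at $\kappa=0$.* Fix $b$ and $r$. First note that $D>0$ when $\omega=1$ and $\lambda\ge2(1+r)$. Indeed, integrating Eq. (13) by parts makes $D$ a positive multiple of $\int_Js\,\zeta^{a-2}(1-a-a\gamma\zeta)\,d\zeta$, and

$$a\gamma\zeta\le\frac{a(1-a)\alpha\cos\alpha}{a\sin\alpha}<1-a .$$

On the sides of the rectangle we then have:

- On $g=-1$: $F<0$.
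- On $\omega=1$: $F\ge0$ implies $D>0$. On sand this holds because $K\ge0$ gives $D=\int_I{\rm Re}\,Z>0$. On the firm floor it is the remark just made.
- On $g=g_+$: $D\ge0$ implies $F>0$, by Eq. (15) on sand and directly on the firm floor.
- On $\omega=0$: $D<0$, since $m\le0$.

Along the first two sides, $(D,F)$ passes from the third quadrant to the first without meeting the closed second quadrant. Along the other two, it returns without meeting the closed fourth quadrant. Its winding number is one. Since this holds for all $b$ and $r$ in their intervals, we may deform the functions $b$ and $R$ to constants. The Leray–Schauder degree of Eq. (20) at $\kappa=0$ is therefore nonzero.

*The branch.* Let $\mathcal P$ be the set of solutions of Eq. (20) with $s>0$ on $(0,1]$ and $\omega>0$. It contains all solutions with $\kappa=0$, and its closure is compact by Lemma 3. It is relatively open by Lemma 2, because nearby solutions have $K\ge0$. On the firm floor, this last fact follows from Eq. (15) and continuity. The closure of $\mathcal P$ avoids $g=-1$ and $g=g_+$, by $F=0$ and Eq. (15).

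The continuation principle of Leray and Schauder (1934) states that, if the degree is nonzero on the initial slice of a bounded relatively open set, a continuum of solutions joins that slice to the boundary of the set. Apply it to the points whose distance from $\mathcal P$ is less than one and less than their distance from the remaining solutions. We obtain a continuum in $\overline{\mathcal P}$ that meets the disjoint closed sets $\{\kappa=0\}$ and $\overline{\mathcal P}\setminus\mathcal P$. Such a continuum contains a connected subset that avoids both sets and accumulates at both (Whyburn, 1958).

This subset is our family. Its members are steady fields of height $H$ with $c>0$. Those near $\kappa=0$ are sharp-crested, by Lemma 2 near the foot and by uniform convergence elsewhere.

*The other end.* At a point of $\overline{\mathcal P}\setminus\mathcal P$, either $\omega=0$ or $s(x_0)=0$ for some $x_0\in(0,1]$. In the first case, connectedness gives every $\omega\in(0,3/4]$, and hence every $\theta\in(-3,0]$. In the second case, $s$ rises from the foot by Lemma 2 and returns to zero, so nearby members have a smooth summit upwind of the brink. This proves (i) and (iii).

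It remains to exclude the second case on the firm floor. Write $s=s_1+s_2$, where $s_1$ is the part on $(0,x_0)$ and $s_2$ the part on $(x_0,1+r)$. Multiply Eq. (3) by $s_1'$ and integrate. Using $\int s_1'\Lambda s_1=0$ and integrating the cross term by parts gives

$$b\int_0^{x_0}u^2\,dx-\iint s_1(x)\,s_2(y)\,k'(y-x)\,dy\,dx=0 .$$

There is no boundary term, since $\Lambda s_2$ is at most logarithmic at $x_0$. Now $0<y-x\le1+r\le\lambda/2$, so $k'\le0$. Hence $u=0$ on $(0,x_0)$, contrary to Lemma 2. This proves (ii). ∎

## 6. Conclusions

In the model studied here, a variable brink position at fixed height needs neither collisions nor changing winds. One wind and one bubble rule admit a continuum of steady fields of the same height, because slope matching does not determine the bubble. The continuum includes steady sharp-crested dunes on a sand bed, which the simulations of Parteli et al. (2006) did not produce. Where sand is exposed between the dunes, profile and spacing obey the exact relation (12). For any bubble they obey the bound (11), which allows rounder dunes to stand relatively closer.

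These results have the following limits.

- They concern the linear transport law (2), and Theorem 2 uses the cubic bubble with a clipped length rule.
- A slip face at the angle of repose fits under the bubble provided the envelope is less steep than that angle. Lemma 3 guarantees this for small $E_0$, but gives no numerical threshold.
- Strictly rising profiles are guaranteed only near the slow end of the family. On a sand bed we have not excluded the second alternative of Theorem 2(iii).
- The bound (11) has the size and trend of the measured distances, but varies much less than they do. It is not a fit to them.
- We have not addressed stability, and straight ridges on a firm floor are known to be laterally unstable (Parteli et al., 2011).

Selecting one shape from the family requires a further condition, such as the curvature matching of Andreotti et al. (2002), the Brillouin–Villat condition, or the history of the dune. A numerical grid may supply such a condition implicitly, and it would be useful to determine whether existing simulations select their brink positions in this way.

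## References

Alvarez-Samaniego, B., Azerad, P., 2009. Existence of travelling-wave solutions and local well-posedness of the Fowler equation. arXiv:0802.2673.

Andreotti, B., Claudin, P., Douady, S., 2002. Selection of dune shapes and velocities. Part 2. Eur. Phys. J. B 28, 341.

Araújo, A.D., et al., 2013. Numerical modeling of the wind flow over a transverse dune. Sci. Rep. 3, 2858.

Ellis, A.S., Fowler, A.C., 2010. On an evolution equation for sand dunes. OCCAM Report 10/26, Oxford.

Fischer, S., Cates, M.E., Kroy, K., 2008. Dynamic scaling of desert dunes. Phys. Rev. E 77, 031302.

Fowler, A.C., 2011. Mathematical Geoscience. Springer.

Gao, X., Narteau, C., Rozier, O., 2015. Development and steady states of transverse dunes. J. Geophys. Res. Earth Surf. 120, 2200.

HAL, hal-02135717. Inviscid flow separation at the crest of an erodible dune.

Kroy, K., Fischer, S., Obermayer, B., 2005. On the shape of barchan dunes. arXiv:cond-mat/0501152.

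Kroy, K., Sauermann, G., Herrmann, H.J., 2002. Minimal model for aeolian sand dunes. Phys. Rev. E 66, 031302.

Leray, J., Schauder, J., 1934. Topologie et équations fonctionnelles. Ann. Sci. Éc. Norm. Supér. 51, 45.

Martin, R.L., Kok, J.F., 2017. Wind-invariant saltation heights imply linear scaling of aeolian saltation flux with shear stress. Sci. Adv. 3, e1602569.

Muskhelishvili, N.I., 1953. Singular Integral Equations. Noordhoff.

Parteli, E.J.R., Andrade, J.S., Herrmann, H.J., 2011. Transverse instability of dunes. Phys. Rev. Lett. 107, 188001.

Parteli, E.J.R., Schwämmle, V., Herrmann, H.J., Monteiro, L.H.U., Maia, L.P., 2006. Profile measurement and simulation of a transverse dune field in the Lençóis Maranhenses. Geomorphology 81, 29.

Schatz, V., Herrmann, H.J., 2006. Flow separation in the lee side of transverse dunes. Geomorphology 81, 207.

Schwämmle, V., Herrmann, H.J., 2004. Modelling transverse dunes. Earth Surf. Process. Landforms 29, 769.

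Whyburn, G.T., 1958. Topological Analysis. Princeton University Press.
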